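# The holonomy groups of closed simply connected Lorentzian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed smooth Lorentzian manifold with a parallel field $L$ of isotropic lines. We prove that every closed timelike curve in $M$ has infinite order in $\pi_1(M)$. Thus no weakly irreducible, non-irreducible Lorentzian holonomy algebra occurs on a closed manifold with finite fundamental group. It follows that the holonomy groups of closed simply connected Lorentzian manifolds are exactly the groups $SO_0(1,k)\times H$, where $k=2$ or $k\ge4$ and $H$ is the holonomy group of a closed simply connected Riemannian manifold. We also obtain a structure theorem for the foliation $L^\perp$. No completeness, analyticity or curvature condition is assumed.

**Mathematical subject codes:** 53C29, 53C50, 57R30

## Introduction

The local classification of Lorentzian holonomy algebras is complete. By Wu's theorem [Wu] it suffices to consider weakly irreducible algebras, and the only irreducible one is $\mathfrak{so}(1,k)$, see [DO]. The others are called *special*. They preserve an isotropic line, and L. Bérard-Bergery and A. Ikemakhen [BI] divided them into four types. A. Galaev [G1] computed their curvature tensors and reduced the classification to weak-Berger algebras, which were classified by T. Leistner [Le]. All the resulting algebras are realized by local metrics [G2].

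In Riemannian geometry the next problem after Berger's list was to realize it on closed simply connected manifolds, see [J]. Here we solve the corresponding Lorentzian problem. The answer is that all special algebras disappear.

Let $M$ be a closed Lorentzian manifold with a parallel isotropic line field $L$, and let $\mathcal F$ be the foliation tangent to $L^\perp$. If $\mathcal F$ is defined by a closed 1-form, for example if $L$ is spanned by a parallel vector field, then $b_1(M)>0$. Such manifolds are studied in [Lä, LS, MZ, HK]. In dimension three, totally geodesic lightlike foliations were classified by A. Zeghib [Z]. For analytic metrics, Haefliger's theorem [H] shows that $\mathcal F$ has no null-homotopic closed transversal.

None of this applies to a general smooth metric. Every line field on the 2-torus is parallel and isotropic for some metric, and totally geodesic lightlike foliations exist on closed simply connected manifolds (section 4).

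Theorem 4 states that *every closed curve transverse to $\mathcal F$ has infinite order in $\pi_1(M)$.* Theorem 5 states that, under orientability assumptions, *either $\mathcal F$ is transversely affine, or $\pi_1(M)$ is an extension of $\mathbb Z$ by the fundamental group of a compact leaf, or all leaves are dense.* Theorem 6 is the classification announced in the abstract.

The proof starts from the following observation. Move a segment of a geodesic tangent to $L$ inside its leaf. Up to boundary terms, the derivative of its affine length is the translational part of the parallel transport along it. Since the affine length stays positive, this translational part must be small. We use this to control the geodesics tangent to $L$ near each minimal set of $\mathcal F$.

Several tools are borrowed. The use of $L$ as a Riemannian flow on each leaf goes back to [Z] and [Lä]. The passage to a frame bundle is Molino's method [M], applied to parallel isotropic vector fields in [MZ]. The distortion arguments are the classical ones of Schwartz, Sacksteder and Kopell.

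## 1. Preliminaries

Manifolds are connected, and metrics are $C^\infty$ of signature $(-,+,\dots,+)$. Let $(M,g)$ have dimension $n+2\ge2$ and a parallel isotropic line field $L$. In Walker coordinates
$$g=2\,du\,dv+h_{ij}(x,u)\,dx^idx^j+2A_i(x,u)\,dx^idu+H(v,x,u)\,du^2,\qquad L=\mathbb R\partial_v .$$
Conversely, $\mathbb R\partial_v$ is parallel for any such metric. By [G1, theorem 3], for $Y,Y'\in L^\perp$ the curvature tensor satisfies
$$\operatorname{Rm}(L,Y)=0,\qquad \operatorname{Rm}(Y,Y')L=0,\qquad \operatorname{Rm}(L,TM)L^\perp\subset L. \tag{1}$$

The word *leaf* will mean a leaf of $\mathcal F$, and the integral curves of $L$ will be called *orbits*. A set is *saturated* if it is a union of leaves. The *holonomy* of a leaf, or of a path in a leaf, is meant in the sense of foliations.

**Definition 1.** *A co-oriented foliation of codimension one is transversely affine if it has a system of continuous local first integrals, strictly increasing along positive transversals, that differ locally by affine maps.*

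Such a structure develops to a function on the universal cover that increases along transversals. Hence no closed transversal is null-homotopic.

We use the following known results.

**Theorem 1** ([M, C, NR]). *Let an oriented one-dimensional foliation have a complete bundle-like metric. Then either its leaves are the fibres of a bundle with fibre $\mathbb R$, or the closure of each of them is an embedded torus on which the foliation is smoothly conjugate to a linear one.*

**Theorem 2.** *Consider a smooth co-oriented foliation of codimension one of a closed manifold.*

(I) *A minimal set is a compact leaf, the whole manifold, or exceptional. An exceptional minimal set contains a leaf with non-trivial linear holonomy* [S].

(II) *The union of the compact leaves is closed* [H].

(III) *If all leaves are dense and have trivial linear holonomy, then there is a non-zero invariant transverse measure* [DK].

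(IV) *If a closed transversal is null-homotopic, then there is a vanishing cycle. This is a loop $\gamma_0$, not null-homotopic in its leaf, whose displacements $\gamma_s$, $s>0$, to the nearby leaves on one side are loops null-homotopic in their leaves* [No].

**Theorem 3** (Szekeres, Kopell; see [Na, §4.1]). *Let $f$ be a smooth diffeomorphism of $[r_0,r_1)$ onto its image whose only fixed point is $r_0$. Then $f$ is the time one map of a $C^1$ vector field, and each $C^1$ diffeomorphism commuting with $f$ belongs to the flow of this field. The same holds for germs at $r_0$.*

Let $f_m$, $m\in\mathbb Z^k$, be a smooth local action that fixes $r_0$ and has no common fixed point in $I=(r_0,r_1)$. By theorem 3, an end point of a component of $\{f_m\neq\mathrm{id}\}$ cannot be moved by another element. Hence on $I$
$$f_m=\exp(\tau(m)X), \tag{2}$$
where $X$ is a $C^1$ vector field on $[r_0,r_1)$ without zeros in $I$, and $\tau$ is a non-zero linear form on $\mathbb R^k$.

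## 2. Main results

**Theorem 4.** *Let $(M,g)$ be a closed Lorentzian manifold with a parallel isotropic line field. Then every closed curve transverse to $\mathcal F$, in particular every closed timelike curve, has infinite order in $\pi_1(M)$. Consequently $\pi_1(M)$ is infinite, and the universal cover of $M$ contains no closed timelike curve.*

**Theorem 5.** *Suppose moreover that $M$ is orientable and time-orientable. Then at least one of the following holds:*

(I) *$\mathcal F$ is transversely affine;*

(II) *there is a compact leaf $F$ and an exact sequence $1\to\pi_1(F)\to\pi_1(M)\to\mathbb Z\to1$;*

(III) *all leaves are dense.*

**Corollary 1.** *Under the assumptions of theorem 5, if some leaf is not dense, then $b_1(M)>0$.*

**Corollary 2.** *If the holonomy algebra of a closed Lorentzian manifold $M$ has a special Lorentzian summand, then $\pi_1(M)$ contains an element of infinite order.*

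**Theorem 6.** *A closed simply connected Lorentzian manifold is isometric to the product of a Lorentzian manifold of dimension $k+1$ with holonomy group $SO_0(1,k)$ and a Riemannian manifold, possibly a point. The holonomy groups that occur are exactly*
$$SO_0(1,k)\times H_1\times\cdots\times H_r,\qquad k=2\ \text{ or }\ k\ge4,\quad r\ge0 .$$
*Here each $H_i$ is one of $SO(m)$, $U(m)$, $SU(m)$, $Sp(m)$, $Sp(m)Sp(1)$ with $m\ge2$, $G_2$, $Spin(7)$, or the isotropy group of a simply connected irreducible compact symmetric space.*

**Remark.** We do not decide whether (III) implies (I), nor whether $b_1(M)>0$ in case (III). Theorems 4 and 6 do not depend on this.

## 3. Proof of the results

### 3.1. The affine length of a segment

A multiple of a closed transversal is a closed transversal, and closed transversals exist by compactness. So for theorem 4 we must show that none is null-homotopic.

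**Lemma 1.** *In the proof of theorems 4 and 5 we may assume that there is a global frame $\xi,E_1,\dots,E_n,N$, with dual coframe $\theta,e^1,\dots,e^n,\omega$, such that*
$$L=\mathbb R\xi,\qquad g=2\theta\omega+\sum(e^i)^2,\qquad \nabla_\xi E_i\in L .$$

Proof. In theorem 4 we may pass to a finite cover, so assume that $L$ and $L^\perp/L$ are oriented. Let $P\to M$ be the bundle of oriented orthonormal frames of $L^\perp/L$. Add to the pull-back of $g$ the square of the connection form, taken in an invariant norm on $\mathfrak{so}(n)$.

In Walker coordinates choose a section of $P$ independent of $v$. In this section the connection form is independent of $v$ and vanishes on $\partial_v$. So the metric on $P$ again has Walker form. The tautological horizontal vectors and the fundamental fields give an orthonormal frame of the new bundle $L^\perp/L$. Its coefficients do not depend on $v$, so it is parallel along $L$. We complete it to the required frame.

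The foliation of $P$ is the pull-back of $\mathcal F$, and the fibres are connected. Hence (I) and (III) descend to $M$. So does (II), after factoring out the image of $\pi_1(SO(n))$. Finally, $P$ is trivial over a disc, so a null-homotopic closed transversal in $M$ lifts to one in $P$. $\Box$

Distances and volumes now refer to the Riemannian metric in which this frame is orthonormal. We write $f\asymp h$ if $f/h$ lies between positive constants, and $y\cdot E=\sum y_iE_i$. Let $\varphi_t$ and $\psi_r$ be the flows of $\xi$ and $N$. Define 1-forms $\alpha$, $\sigma_i$ and $\vartheta_{ij}=-\vartheta_{ji}$ by
$$\nabla\xi=\alpha\,\xi,\qquad \nabla E_i=\sum_j\vartheta_{ji}E_j-\sigma_i\xi,\qquad \nabla N=-\alpha N+\sigma\cdot E .$$
Then
$$d\omega=\alpha\wedge\omega,\qquad d\theta=-\alpha\wedge\theta+\sum\sigma_i\wedge e^i,\qquad [\xi,E_i]\in L.$$
By (1), $\alpha$ is closed on the leaves. The derivative of the holonomy along a path, measured by $\omega$, is $\exp\int\alpha$. Again by (1), the forms $\vartheta$ and $\Theta=d\vartheta+\vartheta\wedge\vartheta$ vanish on $\xi$ and are $\varphi_t$-invariant. On the local quotient of a leaf by $L$ they are the Levi-Civita connection form and the curvature form.

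A *sliding* is an isotopy $\Phi_s$ generated by a field $y_0(s)\xi+y(s)\cdot E$ with bounded coefficients. Slidings preserve $L$ and every leaf. Every piecewise smooth path in a leaf is the track of a point under a sliding.

A *segment* is a curve $c(t)=\varphi_t(p)$, $0\le t\le T$. Its end point is denoted by $q$. A *weight* on $c$ is a positive solution of $\dot a=\alpha(\xi)a$, normalized by $a(p)=1$ unless stated otherwise. Put
$$\ell(c)=\int_c a\,\theta,\qquad R(c)=\int_c a\,\sigma\in\mathbb R^n .$$
Thus $\ell$ is the affine length. Clearly $|R|\le C\ell$ and $|a(q)-a(p)|\le C\ell$. Modulo $L$, the map $d\varphi_T$ is parallel transport, so
$$d\varphi_T(E_i)\equiv E_i,\qquad d\varphi_T(N)\equiv a(q)N-R\cdot E \pmod L. \tag{3}$$
Backward segments are treated by changing the signs of $\xi$ and $N$.

For a family $c_s$ of segments in one leaf, we extend the weight over the family by $da=a\alpha$. Let $p',q'$ be the velocities of the end points. Then $e(p')=e(q')$, and
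$$\ell'=-\langle R,e(p')\rangle+a\theta(q')-a\theta(p'), \tag{4}$$
$$R'+\vartheta(p')R=a\sigma(q')-a\sigma(p'). \tag{5}$$
Indeed, if $Y$ is the variation field, then $e(Y)$ and $\vartheta(Y)$ are constant along $c_s$. We have $d(a\theta)=a\sum\sigma_i\wedge e^i$. The form $d(a\sigma)+\vartheta\wedge a\sigma$ vanishes on $(Y,\xi)$, because $\operatorname{Rm}(Y,\xi)N=0$. It remains to integrate along $c_s$.

**Lemma 2.** *For each $\varepsilon>0$ there is $C_\varepsilon$ such that every segment satisfies*
$$|R|\le\varepsilon\ell+C_\varepsilon\,(a(p)+a(q)).$$

Proof. Let $R\ne0$. Slide $c$ by $y(s)\cdot E$, where $y'+\vartheta(p')y=0$ and $y(0)=R/|R|$. The weights at the end points grow at most like $e^{Cs}$. By (5) and (4),
$$0\le\ell(c_s)\le\ell(c)-s|R(c)|+C_s(a(p)+a(q)).$$
Take $s=1/\varepsilon$. $\Box$

Consider families $c_s$, $0\le s\le1$, each in one leaf, whose end points have bounded speeds and bounded weights. Lemma 2 and (4) give
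$$\ell(c_1)/\ell(c_0)\to1\quad\text{as}\quad\ell(c_0)\to\infty. \tag{6}$$

**Lemma 3.** *No orbit in a minimal set of $\mathcal F$ has finite total affine length.*

Proof. Let $\ell^\pm(p)$ be the affine lengths of the two half-orbits of $p$. We show that the set $\{\ell^+<\infty\}$ is open and saturated, and that $\ell^+$ is locally bounded on it. Under slidings, (4) gives $|\ell'|\le C(\ell+a(p))$. It remains to consider the direction $N$.

Take the segments $\varphi_t(\psi_sp)$, $0\le t\le T(s)$, each with initial weight 1. By (3) the variation field is $Y=aN-R\cdot E+f\xi$, where $a$ and $R$ refer to the part $[0,t]$. We have
$$\partial_tf=d\theta(\xi,Y)=O(1+\ell),$$
$$\partial_s\log a=\int_0^t d\alpha(Y,\xi)\,dt+\alpha(Y)-\alpha(N)=f\alpha(\xi)+O(1+\ell).$$
Choose $T'=-f$. This equation can be solved as long as $\ell$ is bounded. Integration by parts gives $|\ell'|\le C\ell(1+\ell)$. For small $s$, a segment of affine length $2\ell^+(p)$ at $\psi_sp$ would therefore deform to a segment at $p$ of length greater than $\ell^+(p)$. So $\ell^+(\psi_sp)\le2\ell^+(p)$.

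If the lemma were false, both $\ell^+$ and $\ell^-$ would thus be bounded on the minimal set. Along a forward orbit $a$ is then integrable and $\log a$ is Lipschitz, so $a(t)\to0$. But $\ell^-(\varphi_tp)\ge \ell^-(p)/a(t)$, a contradiction. $\Box$

### 3.2. The affine structure

Theorem 1 applies to $L$ on each leaf. We call a leaf *toral* if the closures of its orbits, in the topology of the leaf, are tori.

**Definition 2.** *Let $U$ be the union of all open $\varphi_t$-invariant sets $O$ with the following property. On a neighbourhood of $\overline O$ there exist a first integral $u$ of $\mathcal F$ with $du(N)>0$ and a closed 1-form $\beta$ with $\beta(\xi)>0$.*

The set $U$ is open. It is invariant under slidings, hence saturated. Its leaves are toral, since an orbit in $O$ stays in a compact part of a level of $u$.

**Lemma 4.** *The foliation $\mathcal F$ is transversely affine on $U$.*

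Proof. On $O$ write $\omega=a\,du$ and use $a\asymp1$ as the weight. For segments $c$ starting at $p\in O$, put
$$\mu(p)=\lim_{T\to\infty}\frac1{\ell(c)}\int_c\beta .$$
The limit exists because the flow on the closure of an orbit is uniquely ergodic. The function $\mu\asymp1$ is Borel, and by (6) it depends locally only on $u$. Therefore $\int du/\mu$ is a bi-Lipschitz first integral. The form $du/\mu$ does not depend on the choice of $u$.

Let $(\widetilde O,\widetilde\beta)$ be a second choice. We must show that $\lim\int_c\widetilde\beta\big/\int_c\beta$ is constant along short arcs $\psi_s(p)$ in $O\cap\widetilde O$. Take the segments $c_s$ that start on such an arc and satisfy $\int_{c_s}\beta=T$. Then $\beta(q')=\beta(p')$. So (3) and lemma 2 give $|q'|\le C(1+|R|)=o(T)$, uniformly in $s$. Hence $\int_{c_s}\widetilde\beta$ varies by $o(T)$. $\Box$

### 3.3. Toral leaves and exceptional minimal sets

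Around a segment $c$ we use the immersed *tube*
$$(t,y,r)\mapsto\exp(y\cdot E)\,\psi_r(c(t))$$
of a fixed small radius. Here $\exp$ denotes the time one map of a vector field. We call $y$ the *offset* and $r$ the *height*. Along orbits $dy/dt=O(r)$, since the lines $r=0$, $y=\mathrm{const}$ are orbits.

Let $c^u(t)=(t,y(t,u),r(t,u))$ be the segment that starts at $(0,0,u)$, provided that it stays in the tube. The height $r(t,u)$ is the holonomy along $c$, and as such it is defined independently of $c^u$. Let $a(t,u)$ and $R(t,u)$ refer to the initial part of $c^u$. By (3),
$$\partial_ur\asymp a,\qquad|\partial_uy|\le C(a+|R|). \tag{7}$$

Let $K$ be the closure of an orbit in a toral leaf $F$. Identify $\pi_1(K)$ with $\mathbb Z^k$, and let $z\in\mathbb R^k$ be the direction of the linear flow. The coordinates of $z$ are rationally independent. A segment in $K$, closed up by a short path, has its class within bounded distance of $\mathbb Rz$.

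**Definition 3.** *The torus $K$ is shadowed if there are $\varepsilon,C>0$ with the following property. Let $c$ be a forward or backward segment in $K$ and let $|r(t,u)|<\varepsilon$ for all $t$. Then $c^u$ exists and $|y(t,u)|\le C(|u|+|r(t,u)|)$.*

We need a standard fact about a border leaf $F$ of an exceptional minimal set. Let $w(x)$ be the length of the $N$-arc that goes from $x\in F$, on the free side, to the next point of the minimal set. Truncate $w$ at a small constant. These arcs are disjoint, so $\int_Fw<\infty$. The holonomy equation gives $d\log w=\alpha+O(w)$. In particular $\log w$ is Lipschitz. Moreover, along any path $x(s)$ of bounded speed,
$$\int w(x(s))\,ds\le C\quad\text{implies}\quad \exp\int_0^s\alpha\asymp \frac{w(x(s))}{w(x(0))}. \tag{8}$$

**Lemma 5.** *Suppose that the toral leaf $F$ has non-trivial linear holonomy, or is a border leaf of an exceptional minimal set. Then $K$ is shadowed.*

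Proof. We consider forward segments and $u\ge0$. By (7) and continuity in $u$, it suffices to establish
$$|R(t,u)|\le C(1+\partial_ur(t,u)). \tag{9}$$
Suppose that $[\alpha]$ does not vanish on $z$. Then in a thin tube the weight grows or decays at a uniform exponential rate. So $\ell\le C(1+a(q))$, and (9) follows.

From now on let $[\alpha](z)=0$. Then $\alpha|_K=dh+\chi$, where $\chi$ is closed and $\chi(\xi)=0$.

*Step 1. There is a sliding $\Phi_s$, $s\ge0$, such that*
$$\int_0^\infty a_s(x)\,ds\le C\quad\text{for all }x\in K. \tag{10}$$
Here $a_s(x)$ is $\exp\int\alpha$ along the track of $x$ up to time $s$.

In the first case take a loop at $p\in K$ with $\int\alpha<0$, and repeat its sliding with period 1. Then $\Phi_1(K)=K$. The function $\log a_1-h\circ\Phi_1+h$ on $K$ has differential $\Phi_1^*\chi-\chi$, which vanishes on $\xi$. So this function is a constant, and its value at $p$ is negative. Hence $a_s$ decays exponentially and uniformly on $K$.

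In the second case $F$ is not compact. Take a unit speed ray $\gamma$ in $F$ with $d(\gamma(s),K)=s$, and its sliding. The distance to $K$ is constant on orbits, since the metric is bundle-like. Therefore $d(\Phi_sx,K)=s$ for all $x\in K$. The unit balls about the points $\Phi_{3j}x$ are disjoint, so $\int w(\Phi_sx)\,ds\le C$. Now apply (8).

It follows that $a_s(x)$ is bounded and tends to 0. The holonomy $\rho_s(x,u)$ along the track of $x$ satisfies $\partial_s\rho=\rho\,\partial_s\log a_s+O(\rho^2)$. By (10) and Gronwall's inequality it is defined for all $s$ on a fixed interval of values of $u$, and there $\partial_u\rho_s\asymp a_s(x)$.

*Step 2. For a dense set of initial points, every segment $c\subset K$ satisfies $\liminf_{s\to\infty}\ell(\Phi_sc)<\infty$.*

Use the weight $e^h$ on $K$. Let $\nu$ be the invariant probability measure of the field $e^{-h}\xi$. Let $c_{x,j}$ be the segment of affine length $j$ starting at $x$. For fixed $s$, additivity of $\ell$ and (6) give
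$$\int\ell(\Phi_sc_{x,j})\,d\nu=\frac1i\int\ell(\Phi_sc_{x,ij})\,d\nu\longrightarrow j\qquad(i\to\infty).$$
Fatou's lemma now gives the assertion for $\nu$-almost all $x$. The constants in (9) will not depend on the segment, so by continuity it is enough to consider these initial points.

*Step 3.* Let $u_1$ be such that for $0\le u\le u_1$ the heights are less than $\varepsilon$. Assume also that these $c^u$ exist and that
$$\int_0^{u_1}|R(t,u)|\,du\le\sqrt\varepsilon\quad\text{for all }t.$$
We prove (9) for $u\le u_1$. This integral and the offsets are then $O(\varepsilon)$, so for small $\varepsilon$ the two additional assumptions can be removed by continuity.

Let $c^u_s$ be the segment in the tube of $\Phi_sc$ that starts with offset 0 and height $\rho_s(c(0),u)$. For fixed $u$ this is a family in one leaf. Over $\Phi_sc(t)$ its height is $\rho_s(c(t),r(t,u))=O(\varepsilon)$, and its weight is $\asymp a_s(c(t))\,\partial_ur$. The point over $\Phi_sc(t)$ moves with bounded speed, because the $e$-component of its velocity equals that of the initial point. By (5) and (10),
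$$\bigl|\,|R_s(t,u)|-|R(t,u)|\,\bigr|\le C(1+\partial_ur). \tag{11}$$
Integrating (7) in $u$, we see that the offsets of $c_s^u$ are $O(\sqrt\varepsilon)$. So these segments stay in their tubes for all $s$.

The estimate of the weights gives $\ell(c_s^u)\le C(c,u)\,\ell(\Phi_sc)$. By step 2 this is bounded along a sequence $s\to\infty$, while the weights at the end points tend to 0. By lemma 2, $R_s(t,u)\to0$ along this sequence. Hence (11) implies (9). $\Box$

Fix $p\in K$. Let $f_m$, $m\in\mathbb Z^k$, be the holonomy of $\pi_1(K)$ on the arc $\psi_u(p)$.

**Lemma 6.** *Let $K$ be shadowed.*

(I) *For small $u$, the leaf of $\psi_u(p)$ is toral if and only if all $f_m$ fix $u$.*

(II) *If all germs $f_m$ are trivial, then $p\in U$.*

(III) *If some $f_m$ has no fixed points on one side of 0, then the orbits of a small arc on this side stay in the tube, and their heights tend uniformly to 0, in one of the two time directions.*

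Proof. If $u$ is a common fixed point, then $K$ lifts to a torus in the leaf of $\psi_u(p)$. The orbit stays within distance $O(u)$ of this torus inside the leaf, so the leaf is toral.

If all $f_m$ are trivial, the orbits of a small neighbourhood of $p$ therefore stay in a thin neighbourhood of $K$. There $\mathcal F$ has a first integral, and a linear form positive on $z$ extends to a form $\beta$. This proves (II).

Now let $u>0$ lie in a maximal interval $I=(u_-,u_+)$ without common fixed points, and use (2). We claim that $\tau(z)\ne0$.

Suppose that $\tau(z)=0$. Then $\tau$ is bounded on the classes of segments by a fixed multiple of its largest value on the generators. So along all segments $c$ from $p$ the heights are $O(u)$, and $\partial_ur\asymp1$ uniformly on $[u_-,u]$. Thus $\ell(c^v)\asymp T$ for $v\in[u_-,u]$.

Take $f=f_m$ that contracts $I$ towards $u_-$, and fix $j$. Translate $c$ in $K$ along the straight loop of class $jm$. The heights remain small, so shadowing gives a family of segments in one leaf joining $c^v$ to $c^{f^j(v)}$. By (6),
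$$(f^j)'(v)\,\ell(c^{f^j(v)})=(1+o(1))\,\ell(c^v)\qquad(T\to\infty).$$
Hence $(f^j)'$ is bounded below on $[u_-,u]$ independently of $j$. This contradicts $f^j(u)\to u_-$, and the claim is proved.

In one time direction, therefore, the heights remain $O(u)$ and approach those of $u_-$. The half-orbit stays in the tube and meets infinitely many plaques of a chart at $p$. So it is not relatively compact in its leaf. This proves (I), and the case $u_-=0$ gives (III). $\Box$

**Lemma 7.** (I) *If a toral leaf has non-trivial linear holonomy, then either it lies in $U$, or 0 is an isolated fixed point of some $f_m$.*

(II) *Let $\mathcal M$ be a minimal set that is not a compact leaf. If $\mathcal M$ is exceptional, or contains a toral leaf with non-trivial linear holonomy, then $\mathcal M\subset U$.*

Proof. (I) Suppose that 0 is isolated for no $f_m$. Then all $f_m$ are infinitely tangent to the identity. Let $\Delta(u)$ be the largest displacement of $u$ under the generators of $\mathbb Z^k$ and their inverses.

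Let $\gamma$ be a holonomy germ with $\gamma'(0)<1$. The sliding along a loop at $p$ preserves $K$, so $\gamma$ normalizes the group $\{f_m\}$. Each conjugate of a generator is a fixed word in the generators, whence $\Delta(u)\le C\Delta(\gamma u)$. Therefore $\Delta(u)\le C^j\Delta(\gamma^ju)\to0$. So the $f_m$ are trivial, and lemmas 5 and 6 apply.

(II) Let $\mathcal M$ be exceptional and let $F$ be a border leaf. If $F$ is not toral, its orbits are the fibres of a bundle. Then $(t,y)\mapsto\exp(y\cdot E)\varphi_t(p)$ is injective for small $y$, so $w$ is integrable along the orbit. By (8) the orbit has finite affine length, contrary to lemma 3.

Thus $F$ is toral and its tori are shadowed. Since $F$ is dense in $\mathcal M$, lemma 6 (I) shows that the points of $\mathcal M$ on a small arc through $p$ are fixed by all $f_m$. Hence all leaves of $\mathcal M$ are toral. By theorem 2 (I), one of them has non-trivial linear holonomy.

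In both cases we now have a toral leaf with non-trivial linear holonomy that accumulates on itself. By lemmas 5 and 6 (I), common fixed points accumulate at 0. By part (I) this leaf lies in $U$, and so does $\mathcal M$. $\Box$

### 3.4. Compact leaves

Let $F$ be a compact leaf with trivial linear holonomy, so that $\alpha=dh$ on $F$. Fix the closure $K$ of an orbit and a point $p_0\in K$.

A sliding $\Phi$ with $\Phi(p_0)=p_0$ preserves $K$. With the weight $e^h$, the class of a long segment in $K$ is $\ell z+o(\ell)$, for a suitable normalization of $z$. So (6) gives $\Phi_*z=z$. By rational independence,
$$\Phi_*=\mathrm{id}\quad\text{on }\pi_1(K). \tag{12}$$
In particular the $f_m$ are central in the holonomy group of $F$. We work on the side $r\ge0$; the other side is treated in the same way.

**Lemma 8.** *Suppose that on this side either all $f_m$ are trivial, or (2) holds near $r_0=0$ with $\tau(z)=0$. Then the holonomy of $F$ on this side is trivial.*

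Proof. By assumption, the holonomy along any segment in $F$ is defined on a fixed interval and has derivative $\asymp1$. Fix $D$ greater than $\operatorname{diam}F+1$ and than the lengths of generating loops of $\pi_1(F)$ and $\pi_1(K)$. Fix a small $\varepsilon_1>0$. The small numbers $\eta$ and $u$ will be chosen at the end. The constants $C$ do not depend on $\eta$, $u$, $T$.

Call a segment $c$ from $p_0$, of duration $T\ge1$, a *return* if it ends within distance $\eta$ of $p_0$ in $K$. We prove the following statement.

$(*)$ *Let $c$ be a return such that the segments $c^r$, $0\le r\le u$, have offsets at most $\varepsilon_1$. Then their final offsets are at most $\varepsilon_1/2$, and the generating loops move the points of $[0,u]$ by at most $C/T$.*

This implies the lemma. Indeed, the gaps between the durations of returns are bounded by some $C_\eta$, and during such a gap the offsets change by $O(C_\eta u)$. So for small $u$ the hypothesis of $(*)$ holds for all returns, and we let $T\to\infty$.

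*Step 1. A segment through each point of a collar.* Join $p_0$ to $x\in F$ by a path of length at most $D$, and slide $c$ along it. The new segment has duration $\asymp T$ and ends within distance $C\eta$ of $x$. Adjust its end to lie on the local section $\Sigma_x=\{\exp(y\cdot E)\psi_r(x)\}$, and call the result $c_x$.

The segment $c_x$ does not depend on the path. Two choices differ by a bounded sliding fixing $p_0$, and by (12) the corresponding ends are close even in the universal cover of $K$. So $c_x$ is smooth in $x$.

Let $\mathcal N$ be the compact set of points $\psi_r(x)$ obtained from the arc $\psi_{[0,u]}(p_0)$ by holonomy along paths of length at most $D$. Slide the segments $c^r$ along the lifted paths. We see that the orbit of each $p=\psi_r(x)\in\mathcal N$ follows $c_x$ with offset $O(\varepsilon_1+u)$. Let $c_p$ be the resulting segment, ended at a point $q\in\Sigma_p$. Its weight is $\asymp1$, and $\ell(p):=\ell(c_p)\asymp T$.

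Let $\hat p=\psi_{\delta}(p)$ be the point of the $N$-arc of $p$ that lies in the plaque of $q$. In the quotient of this plaque by $L$, take the short geodesic from $q$ to $\hat p$, parametrized by $[0,1]$. Let $b(p),b^*(p)\in\mathbb R^n$ be its initial and final velocities in the frame $E$. Then $|b^*|=|b|$ and $\langle b,b^*\rangle\ge|b|^2/2$. On $F$ we have $|b|\le C\eta$.

*Step 2. We have $Nb=R+O(1)$, where $R=R(c_p)$.* The vector $b$ is a smooth function of the pair $(p,q)$ with bounded derivatives. It does not change when $q$ moves along $L$. By (3) we only have to find its derivative when $p$ is fixed and $q$ has velocity $-R\cdot E$.

By (3) and the invariance of $\vartheta$ and $\Theta$, at $q$ we have
$$\vartheta(R\cdot E)=O(1),\qquad\Theta(R\cdot E,E_j)=O(1).$$
Slide $c_p$ so that $q$ runs along the geodesic. By (5), $R$ stays within $O(1)$ of its parallel transport $\bar R$. Hence $\Theta(\bar R\cdot E,E_j)=O(1)$ along the whole geodesic.

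So $-(1-s)\bar R$ satisfies the Jacobi equation up to $O(1)$. The geodesic is short. Therefore the Jacobi field with values $-R$ and $0$ at the ends has initial derivative $R+O(1)$. Together with the bound for $\vartheta$, this proves the assertion.

*Step 3. An area function.* Put $W=\ell\,\omega-\sum b_ie^i$. If $p$ moves with a unit velocity $Y$ tangent to $\mathcal F$, then $q$ has bounded speed. By (4),
$$d(\ell\omega)(Y,N)=Y\ell+\ell\alpha(Y)=-\langle R,e(Y)\rangle+O(1).$$
By step 2, $d(\sum b_ie^i)(Y,N)$ has the same value up to $O(1)$. So $i_NdW=O(1)$.

Define $A(\psi_rx)=\int_0^r\ell(\psi_sx)\,ds$. The homotopy formula along the $N$-arcs gives
$$dA=\ell\,\omega-\sum b_ie^i+O(u+\eta). \tag{13}$$
In particular $dA$ is bounded along the leaves, while $NA\asymp T$. Hence the generating loops move the points of $[0,u]$ by at most $C/T$.

This also yields $|\delta|\le C/T$ on $\mathcal N$. Indeed, up to conjugation by a path of length at most $D$, $\delta$ is the displacement of $f_m$, where $m$ is the class of $c$. In the first case it is zero. In the second case $|X|\le C/T$ on $[0,u]$, and $\tau(m)$ is bounded.

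*Step 4. A maximum principle.* Put
$$\mathcal N'=\{p\in\mathcal N: A(p)\le A(\psi_up_0)-C_1\}.$$
Here $C_1$ exceeds the variation of $A$ along lifts of paths of length at most $D$. Then $\mathcal N$ is a neighbourhood of $\mathcal N'$ in the closed one-sided collar.

If $\mathcal N'\ne\emptyset$, take a maximum point of $|b|^2-\Lambda A/T$ on $\mathcal N'$, where $\Lambda$ is a large constant. Move this point with velocity $Y=b^*\cdot E$. Then $q$ and $\hat p$ have $e$-velocities $b^*$ and $b^*+O(|\delta||b|)$. The first variation of distance gives
$$Y|b|^2=2\bigl(|b^*|^2-\langle b,b^*\rangle\bigr)+O(|\delta||b|^2)\ge-C|b|^2/T .$$
If $|b|>C_2(u+\eta)$, with $C_2$ large, then (13) gives $YA\le-|b|^2/4$. So the point stays in $\mathcal N'$, and for $\Lambda>4C$ our function increases. This is impossible.

Thus $|b|\le C_2(u+\eta)$ at the maximum point. Since $0\le A\le CuT$, we obtain $|b|\le C(\eta+\sqrt u)$ on $\mathcal N'$.

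The part of the arc $\psi_{[0,u]}(p_0)$ outside $\mathcal N'$ has length at most $\min(u,C/T)$. By step 2 and lemma 2, $|Nb|\le C\varepsilon T+C_\varepsilon$. So on the whole arc
$$|b|\le C(\eta+\sqrt u+\varepsilon)+C_\varepsilon u .$$
The final offsets are $O(|b|+\eta+u)$. Choosing first $\varepsilon$ and $\eta$, and then $u$, we get $(*)$. $\Box$

Call a side of a compact leaf *attracting* if the flow $\varphi_t$ shrinks a collar on this side uniformly onto the leaf as $t\to+\infty$. Call it *repelling* if this happens as $t\to-\infty$.

**Lemma 9.** *Fix a side of a compact leaf $F$. Suppose that one of the following holds:*

(a) *$F$ has non-trivial linear holonomy and does not lie in $U$;*

(b) *$F$ has trivial linear holonomy and is not a limit of compact leaves from this side.*

*Then some $f_m$ has no fixed points on this side near 0, and the side is attracting or repelling.*

Proof. In case (a), lemmas 7 (I), 5 and 6 (III) give the assertion for the orbits of one arc. Bounded slidings of this arc cover a collar.

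In case (b) the holonomy generators of $F$ have no common fixed point near 0, since such a point would give a compact leaf. We first show that a non-trivial germ $f=f_m$ has no fixed points.

Otherwise take a component $J$ of $\{f\ne\mathrm{id}\}$ near 0 with positive end points. The generators commute with $f$, so they permute such components. Applying each time a generator that lowers the left end point, we get a decreasing sequence of disjoint components $h_j(J)$. Their lengths are summable, so the distortion of $h_j$ on $J$ is bounded. We have
$$(f^i)'(x)=(f^i)'(h_jx)\,\frac{h_j'(x)}{h_j'(f^ix)} .$$
As $j\to\infty$ the first factor tends to 1, because $h_jx$ tends to a limit of fixed points of $f$. So $(f^i)'$ is bounded below on $J$ independently of $i$, which is impossible.

By lemma 8 not all $f_m$ are trivial. So (2) holds, and the same lemma gives $\tau(z)\ne0$. By (12) and theorem 3 the whole holonomy group lies in the flow of $X$. We take $X>0$. Then $\tau$ extends to the period homomorphism of a closed 1-form $\chi$ on $F$.

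Let $\pi$ be the projection of the collar to $F$. The time coordinate of $X$ extends to a function $s$ on the open collar such that $ds=\pi^*\chi$ along the leaves and $s\to-\infty$ at $F$. The mean of $\chi(\xi)$ over all sufficiently long segments in $F$ has a fixed sign and is bounded away from 0. This holds on $K$ because $\tau(z)\ne0$, and elsewhere by bounded slidings. It persists in a thin collar. So $s$ tends to $-\infty$ at a linear rate in one time direction. $\Box$

### 3.5. Proof of theorems 4 and 5

**Case 1: not all leaves are dense.** Let $\mathcal C$ be the union of the compact leaves, omitting those that both lie in $U$ and have non-trivial linear holonomy. The omitted leaves are isolated among the compact ones, so $\mathcal C$ is closed. By lemma 7, every minimal set lies in $\mathcal C$ or in $U$. A leaf whose closure meets $U$ lies in $U$.

If $\mathcal C=\emptyset$, then $U=M$. Lemma 4 gives (I), and theorem 4 follows.

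Let $\mathcal C\ne\emptyset$. A compact leaf that passes close to a compact leaf $F$ is a graph over $F$. So finitely many leaves of $\mathcal C$ cut $M$ into pieces of two kinds: products $F\times[0,1]$, and completions $\overline Q$ of components $Q$ of $M\setminus\mathcal C$. The remaining components of $M\setminus\mathcal C$ lie in the products, between two graphs. In particular every $\overline Q$ is a compact manifold with boundary.

*Lemma 9 applies to each boundary leaf $F$ of $\overline Q$.* We must check that compact leaves of $Q$ do not accumulate on $F$. Suppose that two of them lie in a thin collar. All minimal sets between them lie in $U$, so the closed region between them lies in $U$. By lemma 4 the holonomy acts affinely on a transverse arc joining the two leaves. It fixes both ends, so it is trivial. But the compact leaves of $Q$ have non-trivial linear holonomy, a contradiction.

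*The manifold $\overline Q$ has one attracting boundary leaf $F_+$, one repelling boundary leaf $F_-$, and no others.* The basins of the boundary leaves are open and saturated. In $Q$ they do not meet $U$, whose points are recurrent. The closure of each leaf contains a minimal set, so the basins and $U$ cover $Q$. Since $Q$ is connected, the basins alone cover it.

Take a point of $Q$ in an attracting basin. By uniform attraction, its backward limit set meets no attracting basin. So this limit set meets a repelling basin, and the point itself lies in that basin. The same holds with time reversed. Thus the attracting basins partition $Q$, and so do the repelling ones. Connectedness proves the assertion.

The flow pushes any compact subset of $\overline Q\setminus F_-$ into a collar of $F_+$, and vice versa. Hence both inclusions $F_\pm\to\overline Q$ induce isomorphisms of fundamental groups. Every piece now has two boundary leaves with this property, so the pieces form a cycle. Van Kampen's theorem gives (II). It also shows that each $\pi_1(Q)$ injects into $\pi_1(M)$.

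Suppose that a closed transversal is null-homotopic. Its intersection number with each compact leaf is zero, so it meets none. Thus it lies in some $Q$ and is null-homotopic there. The flow $\varphi_t$ preserves $\mathcal F$, and it pushes the transversal and its null-homotopy into an arbitrarily thin open collar of $F_+$.

On such a collar $\mathcal F$ is transversely affine. Indeed, by lemma 9 we have (2) there. The holonomy group of $F_+$ normalizes $\{f_m\}$, so by theorem 3 it preserves $X$ up to constant factors. Hence it acts affinely on the time coordinate of $X$. This contradiction proves theorem 4 in case 1, and it completes the proof of theorem 5.

**Case 2: all leaves are dense.** If all linear holonomy is trivial, theorem 2 (III) gives an invariant transverse measure. It has full support and no atoms, so $\mathcal F$ is transversely affine. If a toral leaf has non-trivial linear holonomy, then $U=M$ by lemma 7 (II). So we may assume that there is a non-toral leaf $F_*$. We show that there are no vanishing cycles.

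Let $\mathcal A$ be the algebra of smooth functions on $M$ that are constant on orbits. It is invariant under slidings. It contains the functions $c_{ij}^k$ defined by $[E_i,E_j]\equiv\sum c^k_{ij}E_k \pmod L$.

The set where the span of $\{df:f\in\mathcal A\}$ has maximal dimension is open and saturated, so it is $M$. Hence the common levels of $\mathcal A$ are compact submanifolds. If they were everywhere tangent to $\mathcal F$, all leaves would be toral. The set where they are transverse to $\mathcal F$ is thus non-empty, open and saturated, so it is $M$.

Let $\gamma_s$ be a vanishing cycle. We may assume that its base points $p_s$ lie on a transversal inside a common level of $\mathcal A$. The leaf $F_*$ meets this transversal in a dense set. Let $B$ be the universal cover of the manifold $F_*/L$, and let $x\in B$ lie over one of these intersection points. The functions of $\mathcal A$ and the complete fields $E_i$ pass to $B$.

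A path in a leaf starting at $p_s$ has a *development*: the path in $B$ that starts at $x$ and has the same $e$-components of velocity. All functions of $\mathcal A$ agree at $p_s$ and $x$, and $\mathcal A$ is invariant under slidings. So the $c^k_{ij}$ agree along a path and its development. For a homotopy of paths with parameter $\lambda$, the equation
$$\partial_te^k(\partial_\lambda)=\partial_\lambda e^k(\partial_t)-\sum c^k_{ij}\,e^i(\partial_t)\,e^j(\partial_\lambda)$$
is therefore the same in the leaf and in $B$. It follows that the end point of the development depends only on the homotopy class of the path.

In particular the developments of $\gamma_s$, $s>0$, are closed. By continuity so is that of $\gamma_0$.

Let $F_0$ be the leaf of $p_0$. Development defines a submersion $\widetilde F_0\to B$ with complete horizontal lifting, hence a fibre bundle. As $B$ is simply connected, the fibres are connected, so they are orbits. Thus $\gamma_0$ is homotopic in $F_0$ to a closed piece of the orbit of $p_0$. This piece has non-zero duration, because $\gamma_0$ is not null-homotopic.

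For small $s$, the loop $\gamma_s$ is then homotopic in its leaf to a piece of the orbit of $p_s$ of the same duration, followed by a short path in a plaque. The development is closed, so the ends of the short path lie on the same local arc of an orbit. Hence the orbit of $p_s$ is periodic. This is impossible when $p_s\in F_*$.

By theorem 2 (IV), no closed transversal is null-homotopic. $\Box$

### 3.6. Proof of the corollaries and of theorem 6

In case (II) of theorem 5 we clearly have $b_1(M)>0$. In case (I) the monodromy of the affine structure is non-trivial, since otherwise the developing function would have a maximum on $M$. Its linear part, or else its translational part, gives a non-zero homomorphism $\pi_1(M)\to\mathbb R$. This proves corollary 1.

A holonomy algebra with a special summand preserves exactly one isotropic line, or two if the summand is $\mathfrak{so}(1,1)$. So $M$ or a double cover of $M$ has a parallel isotropic line field. Corollary 2 follows from theorem 4.

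Now let $M$ be closed and simply connected. It has no non-zero parallel vector field, since the dual 1-form would be exact and nowhere zero. By theorem 4 it has no parallel isotropic line field. So the Lorentzian summand in Wu's decomposition is irreducible. It is therefore $\mathfrak{so}(1,k)$ with $k\ge2$, see [DO].

Let $TM=V_0\oplus V_1$ be the corresponding parallel decomposition, where $V_0$ is Lorentzian. Replace $g$ on $V_0$ by any positive definite metric. For the resulting complete Riemannian metric, $V_1$ is totally geodesic and its orthogonal complement is integrable. By [BH], a simply connected complete manifold with such a foliation is the product of the leaves of the two foliations. So $M=M_0\times M_1$, and $g$ is a product metric because it is one locally.

Both factors are closed and simply connected. Since $M_0$ is Lorentzian, its Euler characteristic vanishes, which excludes $\dim M_0=4$. The theorems of de Rham and Berger applied to $M_1$ give the groups $H_i$.

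Conversely, each $H_i$ is the holonomy group of a closed simply connected Riemannian manifold, see [J]. Put $M_0=S^{k+1}$ for even $k\ge2$, and $M_0=S^3\times S^{k-2}$ for odd $k\ge5$. These manifolds have nowhere vanishing vector fields, and so they carry Lorentzian metrics. We can choose such a metric to have non-zero constant curvature on a small ball. Its holonomy group is then $SO_0(1,k)$. Products realize the whole list. $\Box$

## 4. Examples

**Example 1.** Any line field on the 2-torus is isotropic for some Lorentzian metric, and it is then parallel. Take one with an attracting and a repelling closed curve, and multiply by a closed Riemannian manifold. We obtain case (II) of theorem 5, with non-empty regions $Q$.

**Example 2.** Let $v,x$ be eigencoordinates on $T^2$ for a matrix in $SL_2(\mathbb Z)$ with eigenvalues $\lambda>1$ and $\lambda^{-1}$. On $T^2\times(\mathbb R^3\setminus\{0\})$ consider
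$$g=2\,du\,dv+\frac{dx^2+dy_1^2+dy_2^2}{u^2+y_1^2+y_2^2}.$$
The line field $\mathbb R\partial_v$ is parallel, and $(v,x,u,y)\mapsto(\lambda v,x/\lambda,u/\lambda,y/\lambda)$ is an isometry. The quotient is a torus bundle over $S^2\times S^1$. Its foliation $\mathcal F$ is the pull-back of a foliation with two Reeb components. So case (I) allows vanishing cycles and separating compact leaves, and theorem 4 cannot be proved by excluding them.

**Example 3.** Let $\omega$ define a Reeb foliation on the first factor of $S^3\times S^3$, and let $\theta$ be the Hopf connection form on the second. Let $h$ be the sum of a Riemannian metric on the first factor and the pull-back of the metric of $S^2$ under the Hopf map. For $g=2\theta\omega+h$, the Hopf field is an isotropic Killing field whose orthogonal distribution $\ker\omega$ is integrable. This gives a totally geodesic lightlike foliation of a closed simply connected manifold. So theorem 4 does not extend to such foliations.

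Table 1 lists the groups of theorem 6 in low dimensions.

**Table 1.** Holonomy groups of closed simply connected Lorentzian manifolds

| $\dim M$ | holonomy groups |
|---|---|
| 2, 4 | none |
| 3 | $SO_0(1,2)$ |
| 5 | $SO_0(1,4)$, $SO_0(1,2)\times SO(2)$ |
| 6 | $SO_0(1,5)$, $SO_0(1,2)\times SO(3)$ |
| 7 | $SO_0(1,6)$, $SO_0(1,4)\times SO(2)$, $SO_0(1,2)\times H$ with $H=SO(4)$, $U(2)$, $SU(2)$ or $SO(2)\times SO(2)$ |
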